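\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\DeclareSymbolFont{symbolsC}{U}{txsyc}{m}{n}
\DeclareMathSymbol{\sto}{\mathrel}{symbolsC}{74}
\renewcommand{\phi}{\varphi}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\iA}{\ax{iA}}
\newcommand{\Bi}{\Box_{\mathsf i}}
\newcommand{\Bm}{\Box_{\mathsf m}}
\newcommand{\Di}{\Diamond_{\mathsf i}}
\newcommand{\Dm}{\Diamond_{\mathsf m}}
\newcommand{\up}{{\uparrow}}
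\newcommand{\dn}{{\downarrow}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NExt}{NExt}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Var}{Var}

\title{No Blok-Esakia for Heyting-Lewis Implication\\ (and Where It Survives)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heyting-Lewis logic adds a constructive strict implication to intuitionistic logic. It embeds into classical bimodal logic, and de Groot, Litak and Pattinson asked whether this embedding yields an analogue of the Blok-Esakia theorem. We show that it does not: the lattice of Heyting-Lewis logics is not isomorphic, by any map, to the lattice of normal extensions of any modal companion of the base system. Moreover, a single logic can have continuum many Grzegorczyk companions.

We then give a condition on descriptive frames under which the Blok-Esakia theorem does hold, extending a theorem of Wolter and Zakharyaschev. For transitive subframe logics this condition is also necessary, and it amounts to the exclusion of seven explicit frames. Finally, we prove that all subframe logics containing the strength axiom have the finite model property, with no assumption of canonicity.
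\end{abstract}

\section{Introduction}

The G\"odel-McKinsey-Tarski translation represents each intermediate logic as a fragment of many extensions of $\ax{S4}$, its modal companions. Blok \cite{Blo76} and Esakia \cite{Esa76} discovered that exactly one of these contains the Grzegorczyk axiom. Hence the intermediate logics and the normal extensions of $\ax{Grz}$ form isomorphic lattices. Wolter and Zakharyaschev \cite{WZ97,WZ98} carried this theorem over to intuitionistic logics with a normal box, whose companions are bimodal.

Over an intuitionistic base, Lewis' strict implication $\sto$ is more expressive than a box. Its logic $\iA$ arises from preservativity in Heyting Arithmetic and from arrows in functional programming \cite{LV18}. De Groot, Litak and Pattinson extended the translation to $\iA$ and announced a Blok-Esakia theorem \cite{GLP21}. After Liao \cite{Lia23} found an error in the proof, they withdrew the claim and posed it as an open question \cite{GLP}.

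We answer the question in the negative. The reason is that the dual space of a Grzegorczyk algebra may contain proper clusters. The modal relation can reach several points of such a cluster. Bimodal formulae are able to count these points, whereas $\sto$-formulae are not. In \S~\ref{sec:failure} we use this to refute the Blok-Esakia theorem for $\iA$, for the logics of arrows with choice and of higher-order arrows, for the strong L\"ob logic and for the epistemic logic $\ax{IELE}$. We also exhibit a logic with continuum many Grzegorczyk companions.

One might hope to repair the theorem by changing the bimodal base logic, or by matching the two lattices in some other way. Our main result, Thm.~\ref{thm:main} in \S~\ref{sec:noiso}, excludes both possibilities at once. Whichever modal companion $L$ of $\iA$ is chosen, the extensions of $\iA$ and the normal extensions of $L$ form non-isomorphic lattices.

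In \S~\ref{sec:criterion} we turn to what survives. The Blok-Esakia theorem holds above every logic whose descriptive frames have locally upward closed successor sets (Thm.~\ref{thm:tame}). This covers an infinite hierarchy of axioms whose first member gives the setting of Wolter and Zakharyaschev. Among subframe logics with a transitive modal relation, it covers \emph{all} the logics above which the theorem holds (Thm.~\ref{thm:classification}). The same tools strengthen the criterion of \cite[\S~5]{GLP} for the finite model property. In \S~\ref{sec:fmp} we remove its canonicity assumption for subframe logics with the strength axiom, and show that transitivity alone would not suffice for this.

\paragraph{Earlier work.}
Bezhanishvili and Carai \cite{BCa24} showed that the Blok-Esakia map is not an isomorphism for monadic intuitionistic logic. Their argument rests on the failure of the passage to open elements to commute with subalgebras. Ours uses a different mechanism, and also excludes abstract isomorphisms. The proof of Thm.~\ref{thm:tame} adapts Blok's lemma \cite{Blo76} in the dual form developed in \cite{BCl22,ABC25}. Lem.~\ref{lem:fix} uses Blok's idea \cite{Blo78} of locating splittings among cycle-free frames. The selection of maximal points in \S~\ref{sec:fmp} goes back to Fine \cite{Fin85}.

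\section{Syntax, Semantics and Translation}\label{sec:prelim}

We recall what we need from \cite{GLP}. For standard facts about intermediate logics and extensions of $\ax{S4}$ we refer to \cite{CZ97}.

\subsection{Logics and Frames}

The system $\iA$ extends intuitionistic propositional logic with a binary connective $\sto$, the axioms
\begin{gather*}
(p\sto q)\wedge(p\sto r)\to(p\sto (q\wedge r)),\qquad
(p\sto r)\wedge(q\sto r)\to((p\vee q)\sto r),\\
(p\sto q)\wedge(q\sto r)\to(p\sto r),
\end{gather*}
and the rule that infers $\phi\sto\psi$ from $\phi\to\psi$. A \emph{logic} is an extension of $\iA$ closed under its rules and substitution, and $\Ext\Lambda$ is the lattice of logics containing $\Lambda$. We put $\Box\phi:=\top\sto\phi$. Three further axioms will matter:
\[
\ax{Box}\colon (p\sto q)\to\Box(p\to q),\qquad
\ax P\colon (p\sto q)\to\Box(p\sto q),\qquad
\ax{S_a}\colon (p\to q)\to(p\sto q).
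\]
The last one is called \emph{strength}. Logics correspond to varieties of \emph{Heyting-Lewis algebras}.

A \emph{frame} is a poset $(X,\preceq)$ with a relation $R$ such that $x\preceq y\mathrel Rz$ implies $xRz$. If $xRy$ we say that $x$ \emph{sees} $y$. We write $\Diamond U$ for the downset $R^{-1}[U]$, and $\up U$, $\dn U$ for closures under $\preceq$. The upsets of a frame $F$ form a Heyting-Lewis algebra $F^+$, in which $a\sto b$ is the complement of $\Diamond(a\setminus b)$. The logic $\iA$ is complete for finite frames \cite[\S~6.2]{LV18}.

A \emph{descriptive frame} is a frame based on an Esakia space, such that each $R[x]$ is closed and $\Diamond U$ is clopen for clopen $U$. Valuations in it take clopen upsets as values. Descriptive frames are dual to Heyting-Lewis algebras \cite[\S~3]{GLP}. Both of their relations are closed. If $x$ does not see $y$, there are clopen upsets $a,b$ with $x\in a\sto b$ and $y\in a\setminus b$. It follows that $R$ is transitive in descriptive frames for $\ax P$, and contained in $\preceq$ in descriptive frames for $\ax{S_a}$.

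Given a formula $\phi$ and a valuation, the \emph{type} of a point is the set of subformulae of $\phi$ true at it. Suppose that whenever a point of a subset $Y$ has a $\preceq$- or $R$-successor of some type, it has such a successor in $Y$. Then restriction to $Y$ preserves types, by induction on subformulae. We call this the \emph{selection principle}.

\subsection{Modal Companions}

A \emph{bimodal logic} is a normal extension of $\ax{S4}\otimes\ax K$, with boxes $\Bi$ and $\Bm$. Its normal extensions form a lattice $\NExt L$. In bimodal formulae we abbreviate $\Box:=\Bi\Bm$ and $\Diamond:=\Di\Dm$. The translation $t$ prefixes $\Bi$ to atoms and to intuitionistic compounds, and satisfies $t(\phi\sto\psi)=\Bi\Bm(t\phi\to t\psi)$. A bimodal logic $\Theta$ is a \emph{modal companion} of the logic $\rho\Theta=\{\phi\mid t\phi\in\Theta\}$.

The $\Bi$-open elements of a bimodal algebra $M$ form a Heyting-Lewis algebra $\rho M$ with $a\sto b=\Box(\neg a\vee b)$. It validates $\phi$ iff $M$ validates $t\phi$. Conversely, the clopen subsets of a descriptive frame $X$ form a bimodal algebra $\sigma X$ with $\Di=\dn$ and $\Dm=\Diamond$. This algebra validates the Grzegorczyk axiom for $\Bi$ and the axiom
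\[
\ax{BHL}\colon\ \Bm p\to\Bi\Bm p.
\]
If $M$ validates $\ax{BHL}$ and $X$ is dual to $\rho M$, then the Boolean subalgebra generated by the open elements of $M$ is a subalgebra isomorphic to $\sigma X$. Every logic $\Lambda$ has the modal companion
\[
\sigma\Lambda=(\ax{Grz}\otimes\ax K)\oplus\ax{BHL}\oplus t(\Lambda).
\]
All of this is found in \cite[\S~4]{GLP}, in the language of general frames.

\begin{definition}
A logic $\Lambda$ has the \emph{Blok-Esakia property} if $\sigma\colon\Ext\Lambda\to\NExt\sigma\Lambda$ is an isomorphism.
\end{definition}

Since $\rho\sigma$ is the identity and both maps are monotone, this holds iff $\rho$ is injective on $\NExt\sigma\Lambda$, iff $\sigma\rho\Theta=\Theta$ for all $\Theta\supseteq\sigma\Lambda$.

\begin{lemma}\label{lem:greatest}
If $\Theta$ contains $\ax{BHL}$ and $X$ is a descriptive frame for $\rho\Theta$, then $\sigma X$ validates $\Theta$.
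\end{lemma}
\begin{proof}
Every clopen set is a Boolean combination of clopen upsets. So it suffices to show that $\sigma X$ validates each $\phi'$ obtained from a member of $\Theta$ by substituting Boolean combinations of formulae $\Bi q$ for its variables. A Boolean combination of translations is equivalent to a conjunction of formulae $t\alpha\to t\beta$. Given $\ax{BHL}$, prefixing either box to it yields a formula equivalent to a translation. By induction, $\Bi\phi'$ is equivalent to some $t\psi$. Then $\psi\in\rho\Theta$, so $\sigma X$ validates $t\psi$ and hence $\phi'$.
\end{proof}

Thus every logic has a greatest companion containing $\ax{BHL}$, namely the logic of the algebras $\sigma X$ for its descriptive frames $X$. We shall see that this need not be $\sigma\Lambda$.

\section{Failure of the Blok-Esakia Theorem}\label{sec:failure}

We write $\omega^*$ for the natural numbers in reverse order, so that $0$ is on top. A subset of $\omega$ is \emph{eventually $k$-periodic} if it differs finitely from a union of residue classes modulo $k$.

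\subsection{Seven Frames}

\begin{definition}\label{def:seven}
Let $T$ be $\omega^*$ with a least element $\infty$ added. We define seven transitive frames.
\begin{itemize}
\item $G_1,\dots,G_4$ are based on $T\cup\{r\}$. The point $r$ is below $T$ in $G_1,G_2$ and incomparable with all of $T$ in $G_3,G_4$. The relation $R$ is $\{(r,\infty)\}$ in $G_1,G_3$ and $\{(r,\infty),(r,r)\}$ in $G_2,G_4$.
\item $G_5$ is $T$ with $R=T\times\{\infty\}$.
\item $G_6$ is $\omega^*$ with a least element $r$ added. Here $xRy$ iff $x\preceq y$ and $y$ is an even number.
\item $G_7$ is the disjoint union of a point $r$ and the chains $K_j=\{(j,0)\succ\dots\succ(j,2j)\}$ for $j\in\omega$. Only the bottom points $w_j=(j,2j)$ are seen, and $w_j$ is seen by itself, by $r$, and by all points of $K_l$ for $l>j$.
\end{itemize}
\end{definition}

The following lemma lets us add a successor that $\sto$ cannot detect.

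\begin{lemma}\label{lem:tamper}
Let $G$ be a frame for $\Lambda$ without infinite ascending $\preceq$-chains, and let $M$ be a subalgebra of its bimodal powerset algebra. Let $D\in M$ be a downset and $v$ an ultrafilter of $M$ such that $D\subseteq\Diamond(a\setminus b)$ for all upsets $a,b\in M$ with $a\setminus b\in v$. Let $M'$ be $M$ with $\Dm$ replaced by
\[
\Diamond'a=\begin{cases}\Diamond a\cup D&\text{if }a\in v,\\ \Diamond a&\text{otherwise.}\end{cases}
\]
Then $\rho M'=\rho M$, and both $M$ and $M'$ validate $\sigma\Lambda$.
\end{lemma}
\begin{proof}
The operator $\Diamond'$ preserves finite unions because $v$ is an ultrafilter. Its values are downsets, so $\ax{BHL}$ holds. The Grzegorczyk axiom holds by the chain condition. Finally, $\Diamond'$ agrees with $\Diamond$ on differences of upsets, so $\rho M'=\rho M$. This is a subalgebra of $G^+$ and therefore validates $\Lambda$.
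\end{proof}

\begin{theorem}\label{thm:seven}
A logic valid in one of $G_1,\dots,G_7$ does not have the Blok-Esakia property.
\end{theorem}
\begin{proof}
In each case we apply Lem.~\ref{lem:tamper} and find a bimodal formula valid in $G_i$ but not in $M'$. Then $\Log M$ and $\Log M'$ are distinct members of $\NExt\sigma\Lambda$ with the same image under $\rho$.

For $G_1,\dots,G_5$, let $M$ consist of the sets $a$ such that $a\cap\omega$ is eventually $2$-periodic, and $\infty\in a$ iff $a$ contains almost all even numbers. This is a subalgebra, since $\dn a$ and $\Diamond a$ meet $T$ in a set that is empty, or cofinite and contains $\infty$. Let $v$ consist of the members of $M$ containing almost all odd numbers, and let $D=\Diamond\{\infty\}$. An upset in $M$ contains $T$ or meets it in a finite subset of $\omega$. So a difference of upsets that lies in $v$ contains $\infty$, and the lemma applies. Let $k\in\{1,2\}$ be the number of points seen by a point of $D$. The frame validates
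\[
\ax{Alt}_k=\neg\bigwedge_{j\le k}\Dm\Big(p_j\wedge\bigwedge_{l<j}\neg p_l\Big),
\]
with indices starting at $0$. But $D\subseteq\Diamond'a$ for $k+1$ pairwise disjoint sets $a$: the odd numbers, the even numbers together with $\infty$, and $\{r\}$ if $rRr$. So $M'$ refutes $\ax{Alt}_k$.

For $G_6$, let $M$ consist of the sets $a$ for which $a_\infty:=a\cap\omega$ is eventually $2$-periodic. For $G_7$, let $M$ consist of the sets $a$ for which there is an eventually $2$-periodic $a_\infty\subseteq\omega$ such that
\[
a\cap K_j=\{(j,k)\mid k\in a_\infty,\ k\le 2j\}\quad\text{for almost all }j.
\]
In both cases $M$ is a subalgebra: $\Diamond a$ is empty or cofinite, and $(\dn a)_\infty$ is the downset of $a_\infty$ in $\omega^*$. Let $a\in v$ iff $a_\infty$ contains almost all odd numbers, and let $D=\{r\}$. If $a\in v$ is a difference of upsets, then $a_\infty$ is cofinite. Then $a$ contains an even number, respectively some $w_j$, and so $r\in\Diamond a$. Thus the lemma applies.

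In $G_6$ and $G_7$ every point that is seen is reflexive, so $\Bm(p\to\Dm p)$ is valid. Let $o$ be the set of odd numbers, respectively of pairs $(j,k)$ with $k$ odd. Then $\Diamond'o=\{r\}$, so $r\in\Diamond'(o\setminus\Diamond'o)$. Hence $M'$ refutes this formula.
\end{proof}

\begin{examples}\leavevmode
\begin{enumerate}
\item The frame $G_1$ validates $\ax P$, $\ax{S_a}$ and the strong L\"ob axiom $(\Box p\to p)\to p$. So the Blok-Esakia property fails for $\iA$ and for its extensions with any of these.
\item The frame $G_6$ validates $\ax{S_a}$, $(p\sto q)\to\neg\neg(p\to q)$ and $(p\wedge(p\sto q))\sto q$. So the property fails for the logics $\ax{IELE}$ and $\ax{PLAA}$ of \cite[\S~2]{GLP}.
\item The logic $\Lambda$ of $G_1$ is Kripke complete, but $\sigma\Lambda$ is not. Indeed, $\Lambda$ contains $(p\sto\bot)\vee\Box p$. Kripke frames for $\sigma\Lambda$ are partially ordered, so this formula makes them validate $\ax{Alt}_1$. Yet $\ax{Alt}_1\notin\sigma\Lambda$ by the proof above.
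\end{enumerate}
\end{examples}

\subsection{Counting Companions}

The map $\rho$ is as far from injective as cardinality permits.

\begin{theorem}\label{thm:continuum}
Some logic $\Lambda$ has continuum many modal companions extending $\sigma\Lambda$.
\end{theorem}
\begin{proof}
For $k\ge3$, take the poset with $\omega^*$ on top, below it the antichain of all two-element subsets $e$ of $\mathbb Z/k$, and below these a root $r$. Let $M_k$ consist of the subsets $a$ with $a\cap\omega$ eventually $k$-periodic. Write $a_\infty\subseteq\mathbb Z/k$ for the set of residue classes almost contained in $a$. Put $\Di=\dn$ and
\[
\Dm a=\{e\mid e\cap a_\infty\ne\emptyset\}\cup\{r\mid a_\infty\neq\emptyset\}.
\]
Then $M_k$ validates $\sigma\iA$. The sets with $a_\infty\in\{\emptyset,\mathbb Z/k\}$ form a subalgebra $M^0_k$ with $\rho M_k^0=\rho M_k$.

Let $\pi_k$ say that exactly one of $p_1,\dots,p_k$ holds, and let
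\[
\phi_k=\neg\Big(\Bm\pi_k\wedge\bigwedge_j\Dm p_j\wedge\Bi\bigwedge_j(\Dm p_j\to\Dm\neg p_j)\Big).
\]
Since $k\ge3$, the formula $\phi_k$ can fail in $M_l$ only at $r$. It fails there iff the sets $(p_j)_\infty$ partition $\mathbb Z/l$ into $k$ non-empty classes, none of which has two elements or more. So $M_l$ refutes $\phi_k$ iff $k=l$, and $M^0_l$ never refutes it. Therefore the logics
\[
\Log\big(\{M_k\mid k\in I\}\cup\{M_k^0\mid k\ge3\}\big),\qquad I\subseteq\{3,4,\dots\},
\]
are pairwise distinct. All are companions of $\Lambda=\Log\{\rho M_k\mid k\ge3\}$ and extend $\sigma\Lambda$.
\end{proof}

\section{No Isomorphism at All}\label{sec:noiso}

The goal of this section is the following theorem. Its companion $L$ need contain neither the Grzegorczyk axiom nor $\ax{BHL}$.

\begin{theorem}\label{thm:main}
If $L$ is any modal companion of $\iA$, then the lattices $\Ext\iA$ and $\NExt L$ are not isomorphic.
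\end{theorem}

We work with the dual lattices of varieties, and identify a finite frame with its algebra. First we construct a bimodal variety that cannot be approximated from below in a certain way. Then we show that an isomorphism would take it to a Heyting-Lewis variety that can.

\subsection{Dead Ends}

The following notation is used for both kinds of algebra. Let $d=\Box\bot$, and let $\mc N$ be the variety defined by $d=\top$. This is the variety of Heyting algebras, respectively $\ax{S4}$-algebras, with a trivial extra operation. For each algebra $M$, the map $a\mapsto a\wedge d$ is a homomorphism onto an algebra $M_d\in\mc N$. As $M_d$ validates $\phi$ iff $M$ validates $d\to\phi$, every class $\mc K$ satisfies
\begin{equation}\label{eq:dead}
\Var(\mc K)\cap\mc N=\Var\{M_d\mid M\in\mc K\}.
\end{equation}
Let $\mc O$ and $\mc A$ be the varieties generated by the one- and two-element chains with empty $R$. They are the only non-trivial subvarieties of $\mc A$. Let $\mc L$ be the bimodal variety generated by all finite chains with empty $R$, that is, the variety of $\ax{Grz.3}$. Its subvarieties form a chain of type $\omega+1$.

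\begin{lemma}\label{lem:plain}
Call a variety \emph{plain} if each of its subvarieties contains $\mc A$ or is contained in $\mc O$. Every plain variety is contained in $\mc N$. Conversely, $\mc L$ and all Heyting-Lewis varieties contained in $\mc N$ are plain.
\end{lemma}
\begin{proof}
Let $Z$ be the free algebra on no generators of a plain variety. Then $Z_d$ has at most two elements, so $\mc A\not\subseteq\Var Z$ by \eqref{eq:dead}. Hence $Z\in\mc O$, and the equation $d=\top$ holds throughout the variety. The converse holds because every non-Boolean variety of Heyting algebras contains the three-element algebra, and similarly for subvarieties of $\mc L$.
\end{proof}

\subsection{A Variety That Cannot Be Approximated}

For $n\geq1$, let $F_n$ be the chain $r\prec c_n\prec\dots\prec c_0$ with $R=\{(r,c_{n-1}),(r,c_n)\}$.

\begin{lemma}\label{lem:bad}
Let $L$ be a modal companion of a logic valid in all $F_n$. Then $L$ has an algebra $N$ such that $\mc V=\Var N$ satisfies:
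\begin{enumerate}[label=\textup{\arabic*)}]
\item $\mc V\cap\mc N=\mc L$;
\item $\mc V$ is not a join of subvarieties that do not contain $\mc L$.
\end{enumerate}
Moreover, $\rho$ is not injective on $\NExt L$.
\end{lemma}
\begin{proof}
Take a variable $p_a$ for each $a\in F_n^+$. Let $\delta$ be the conjunction of $p_\top$, $\neg p_\bot$, and all $p_{a\circ b}\leftrightarrow(p_a\circ p_b)$ for binary connectives $\circ$. Put $\epsilon=\delta\wedge\Box\delta\wedge\Box\Box\bot$. Then $F_n$ refutes $\epsilon\to\Box\bot$, so this formula is also refuted in $\rho M$ for some $L$-algebra $M$. The value $e$ of $\epsilon$ is open and satisfies $e\le\Box e\le\Bm e$. So the interval below $e$ is a homomorphic image $M_n$ of $M$. In it we have $\delta=\top$ and $d\ne\top$. Thus the valuation gives a homomorphism $F_n^+\to\rho M_n$. It is injective, since $d$ is the greatest element of $F_n^+$ other than $\top$.

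Regard each $c_k$ as an element of $M_n$, namely the difference of two consecutive upsets. The $c_k$ partition $d$. As $\to$ and $\sto$ are preserved, we have
\[
d\wedge\Di c_k=c_k\vee\dots\vee c_n,\qquad \Diamond\neg d=\bot,\qquad
\Diamond c_k=\begin{cases}\neg d&\text{if }k\ge n-1,\\ \bot&\text{otherwise.}\end{cases}
\]
Let $M^*$ be a non-principal ultraproduct of the $M_n$. Send $S\subseteq\omega$ to the element with $n$-th coordinate $\bigvee\{c_k\mid k\in S,\ k\le n\}$. This embeds the powerset algebra of $\omega^*$ into $M^*_d$, and we identify $S$ with its image. Let
\[
N=\{a\in M^*\mid a\wedge d\text{ is an eventually $2$-periodic subset of }\omega\}.
\]
This is the preimage of a subalgebra of $M^*_d$, hence an $L$-algebra. The algebra $N_d$ generates $\mc L$, so item 1 follows from \eqref{eq:dead}.

An infinite, eventually $2$-periodic set contains $n-1$ or $n$ for all large $n$. So for $a\in N$ we have $\Diamond a=\neg d\neq\bot$ if $a\wedge d$ is infinite, and $\Diamond a=\bot$ otherwise. Consequently $N$ validates
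\[
\Box d\qquad\text{and}\qquad\Diamond p\to\Box\Di p,
\]
while the even numbers refute $\Diamond p\to\Box p$.

Suppose $\mc W\subseteq\mc V$ does not contain $\mc L$. Then $\mc W\cap\mc N$ is a variety of $\ax{Grz}$-algebras of finite depth. Hence in the dual space of any member of $\mc W$, the part given by $d$ has no proper clusters. The two displayed formulae are Sahlqvist. They say that any two $\Diamond$-successors of a point lie in this part and in the same cluster, so they are equal. Thus $\mc W$ validates $\Diamond p\to\Box p$, which proves item 2.

Finally, the elements $a$ with $a\wedge d$ finite or cofinite form a subalgebra $N'$ of $N$. It contains all open elements of $N$ and validates $\Diamond p\to\Box p$. So $\Log N\neq\Log N'$, although $\rho N=\rho N'$.
\end{proof}

The last assertion already shows that no choice of base logic makes $\rho$ an isomorphism onto $\Ext\Lambda$, for $\Lambda$ any extension of $\iA$ by some of $\ax P$, $\ax{S_a}$ and the strong L\"ob axiom.

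\subsection{Recognising the Two-Element Chain}

Call $\mc W$ a \emph{strong cover} of $\mc W'$ if $\mc W'$ is the largest proper subvariety of $\mc W$.

\begin{lemma}\label{lem:fix}
Let $\mc U\supseteq\mc A$ be a bimodal variety, and $\Phi$ an isomorphism from its lattice of subvarieties onto the lattice of Heyting-Lewis varieties. Then $\Phi(\mc A)=\mc A$.
\end{lemma}
\begin{proof}
We begin on the bimodal side. A variety of $\ax{S4}$-algebras fails to contain $\mc A$ iff it validates $\ax{S5}$. By \eqref{eq:dead}, a bimodal variety fails to contain $\mc A$ iff it validates $d\to(p\to\Bi\Di p)$. So $\mc A$ is completely join-prime.

Next, $\mc A$ has at most three strong covers. A strong cover is plain, so it is a variety of $\ax{S4}$-algebras by Lem.~\ref{lem:plain}. If it does not validate $\ax{Grz}$, it contains the two-element cluster, or this cluster with a single point above it \cite{Blo76}. If it does validate $\ax{Grz}$, it contains the three-element chain or the three-element fork, because it is not contained in $\mc A$. Being a strong cover, it is generated by the frame in question. The two-element cluster is excluded, as its variety does not contain $\mc A$.

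Now consider the Heyting-Lewis side. Call a frame \emph{acyclic} if $R$ has no cycles. A finite frame is acyclic iff it validates some $\Box^k\bot$. Finite acyclic frames generate all Heyting-Lewis algebras. To see this, let a finite frame $F$ refute a formula in which $\sto$ is nested at most $k$ times. Take copies $F\times\{0\},\dots,F\times\{k\}$ of the poset, and let $(x,j)$ see $(y,j+1)$ iff $xRy$. Then $(x,j)$ and $x$ agree on formulae of nesting depth at most $k-j$.

As $\Phi(\mc A)$ is completely join-prime, it lies in the variety of a finite acyclic frame. So it is itself generated by finite acyclic frames. It has exactly three subvarieties. If it lies in $\mc N$, it therefore equals $\mc A$. Suppose it does not. Then it contains a finite acyclic frame with $R\neq\emptyset$. In this frame the reflexive transitive closure of ${\preceq}\cup R$ is a partial order. Choose a point that is maximal, in that order, among the points with an $R$-successor. Take the subframe that it generates and identify all the other points. The result is one of two frames on $\{a,b\}$ with $R=\{(a,b)\}$: the frame $B$, where $a$ and $b$ are incomparable, or the frame $C$, where $a\prec b$. Hence $\Phi(\mc A)$ is $\Var B$ or $\Var C$.

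We obtain a contradiction by giving four strong covers of each. They are generated by the following frames on $\{x,a,b\}$, where $xa$ abbreviates $(x,a)$.
\[
\begin{array}{l|l}
\multicolumn{2}{c}{\text{over }B}\\
\text{order}&R\\\hline
\text{discrete}&xa,\ ab\\
\text{discrete}&xa,\ ab,\ xb\\
\text{discrete}&xa,\ xb\\
x\prec a&xb,\ ab
\end{array}
\qquad\qquad
\begin{array}{l|l}
\multicolumn{2}{c}{\text{over }C}\\
\text{order}&R\\\hline
x\prec a\prec b&xa,\ ab,\ xb\\
x\prec a\prec b&xb,\ ab\\
x\prec a,\ x\prec b&xa,\ xb\\
x\prec a,\ x\prec b&xb
\end{array}
\]
Let $F$ be one of these. It is generated by $x$, so $F^+$ is subdirectly irreducible. By J\'onsson's lemma, the other subdirectly irreducible members of $\Var F$ are point-generated acyclic frames with at most two points. The only such frames are the generators of $\mc O$ and $\mc A$, and $B$ and $C$. The points of $F$ without $R$-successors form an antichain, so \eqref{eq:dead} excludes $\mc A$. The frames on the left validate $d\vee\neg d$, which excludes $C$. Those on the right validate $\ax{S_a}$, which excludes $B$. By the previous paragraph, the remaining one of $B$ and $C$ does belong to $\Var F$. So we have strong covers as claimed, and they are distinct because the frames are not isomorphic.
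\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mc U$ be the variety of $L$, and take $\mc V\subseteq\mc U$ from Lem.~\ref{lem:bad}. Suppose there is an isomorphism $\Phi$ as in Lem.~\ref{lem:fix}. It takes $\mc A$ to $\mc A$ and hence $\mc O$ to $\mc O$. So both $\Phi$ and $\Phi^{-1}$ preserve plainness.

Put $\mc P=\Phi(\mc L)$ and $\mc W=\Phi(\mc V)$. By Lem.~\ref{lem:plain} we have $\mc P\subseteq\mc N$ and $\Phi^{-1}(\mc W\cap\mc N)\subseteq\mc V\cap\mc N=\mc L$. Therefore $\mc W\cap\mc N=\mc P$.

So $\mc P$ is a variety of Heyting algebras whose subvarieties form a chain of type $\omega+1$. It is not generated by a finite algebra, by J\'onsson's lemma. Hence it contains a pretabular variety. By Maksimova's theorem \cite{Mak72} there are exactly three of these, and each is locally finite and has infinitely many subvarieties. It follows that $\mc P$ is one of them.

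If $H\in\mc W$ is finitely generated, then $H_d$ is a finitely generated member of $\mc P$, and so it is finite. By \eqref{eq:dead}, $\Var H$ does not contain $\mc P$. But $\mc W$ is the join of these varieties $\Var H$. Applying $\Phi^{-1}$ contradicts item 2 of Lem.~\ref{lem:bad}.
\end{proof}

\section{A Criterion for the Blok-Esakia Property}\label{sec:criterion}

The axiom $\ax{Box}$ says that each set $R[x]$ is an upset. We show that a local version of this condition is enough for the Blok-Esakia property, and that for transitive subframe logics nothing less will do.

\subsection{Tame Logics}

\begin{definition}
A descriptive frame is \emph{tame} if, whenever $xRy$, there is a neighbourhood $U$ of $y$ with $U\cap\up y\subseteq R[x]$. A logic is \emph{tame} if all its descriptive frames are.
\end{definition}

We use the following characterisation due to Esakia \cite[\S~3.5]{Esa19}. In the dual space of a $\ax{Grz}$-algebra, each point of a clopen set $U$ lies below a point of $U$ whose cluster is a singleton.

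\begin{theorem}\label{thm:tame}
Every tame logic has the Blok-Esakia property.
\end{theorem}
\begin{proof}
Let $\Lambda$ be tame and let $M$ validate $\sigma\Lambda$. Let $(Y,\preceq,R)$ be the dual space of $M$ and $X$ the descriptive frame dual to $\rho M$. The inclusion $\sigma X\subseteq M$ is dual to a continuous surjection $\pi\colon Y\to X$. It is bounded for both relations, and its fibres are the $\preceq$-clusters. Call a subset of $Y$ \emph{saturated} if it is a union of clusters. The elements of $\sigma X$ are the saturated clopen sets, and every saturated open set is a union of these. We show that $M$ and $\sigma X$ validate the same formulae.

Suppose $xRy$, let $y'$ be in the cluster of $y$, and let $U$ be a clopen neighbourhood of $y'$. By tameness there is a saturated clopen $V\ni y$ with $\pi[V]\cap\up\pi y\subseteq R[\pi x]$. Take $z\succeq y'$ in $U\cap V$ with a singleton cluster. Then $\pi x$ sees $\pi z$, so $xRz$ by boundedness. As $R[x]$ is closed, this proves:
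\begin{equation}\label{eq:dense}
R[x]\text{ is saturated, and points with singleton clusters are dense in it.}
\end{equation}

Let $\phi$, written with diamonds, be refuted in $M$. For each type $s$ that occurs, let $U_s$ be the clopen set of points of that type. A point of $U_s$ with a singleton cluster has a saturated clopen neighbourhood inside $U_s$. So Esakia's characterisation, \eqref{eq:dense} and compactness give a saturated clopen $K_s\subseteq U_s$ with
\[
\dn K_s=\dn U_s\qquad\text{and}\qquad\Diamond K_s=\Diamond U_s.
\]
Let $E_s$ be the set of points that agree with $s$ on all subformulae beginning with a diamond. It is clopen and saturated, since these subformulae define downsets. Put
\[
O_s=(E_s\cap\dn U_s)\setminus R[Y\setminus\Diamond U_s].
\]
This set is open and contains $U_s$. It is saturated by \eqref{eq:dense}. By compactness, the complement of $\bigcup_sK_s$ splits into finitely many saturated clopen sets, each contained in some $O_s$. Thus $Y$ has a partition into saturated clopen sets $U'_s$ with $K_s\subseteq U'_s\subseteq O_s$. These inclusions give $\dn U'_s=\dn U_s$ and $\Diamond U'_s=\Diamond U_s$.

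Interpret $p$ as $\bigcup\{U'_s\mid p\in s\}$. By induction, each subformula $\psi$ is then interpreted as $\bigcup\{U'_s\mid\psi\in s\}$. The Boolean steps are clear. If $\psi$ begins with a diamond, its truth set is unchanged by the two equalities just obtained, and it has the required form because $U'_s\subseteq E_s$. Since each $U'_s$ is non-empty, $\sigma X$ refutes $\phi$.

Now let $\Theta\supseteq\sigma\Lambda$, and let $M$ validate $\sigma\rho\Theta$. Then $X$ validates $\rho\Theta$, so $\sigma X$ validates $\Theta$ by Lem.~\ref{lem:greatest}. Hence so does $M$. Therefore $\Theta=\sigma\rho\Theta$.
\end{proof}

To apply the theorem, we describe what happens near a failure of tameness. Fix a descriptive frame and a point $x$, and call the points outside $R[x]$ \emph{hidden}. An \emph{$n$-tower} is a sequence $V_1,\dots,V_n,W$ of non-empty clopen sets such that the $V_k$ consist of hidden points, and $U'\subseteq\dn U$ and $U\cap\dn U'=\emptyset$ whenever $U$ precedes $U'$ in the sequence. It is enough to check this for consecutive members. We call $W$ the \emph{base}.

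\begin{lemma}\label{lem:tower}
Suppose $xRy$ and $y$ is in the closure of $\up y\setminus R[x]$. Then for all $n$, every neighbourhood of $y$ contains an $n$-tower with $y$ in its base.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. Given a tower with base $W\ni y$, choose a hidden $z\succ y$ in $W$, and a clopen upset $a$ containing $z$ but not $y$. Let $V\subseteq W\cap a$ be a clopen neighbourhood of $z$ consisting of hidden points. Replace $W$ by the two sets $V$ and $(W\cap\dn V)\setminus a$.
\end{proof}

Define $\beta_1=p_1\to q_1$ and $\beta_k=p_k\to(q_k\vee(q_k\to\beta_{k-1}))$, and let
\[
\ax{Box}_n\colon\quad\bigwedge_{k=1}^n(p_k\sto q_k)\to\Box\beta_n.
\]

\begin{corollary}\label{cor:boxn}
Every logic containing some $\ax{Box}_n$ has the Blok-Esakia property.
\end{corollary}
\begin{proof}
In a frame that is not tame, Lem.~\ref{lem:tower} gives $xRy\prec z_n\prec\dots\prec z_1$ with all $z_k$ hidden. Interpret $p_k,q_k$ by clopen upsets such that $x$ satisfies $p_k\sto q_k$, and $z_k$ satisfies $p_k$ but not $q_k$. For $k>1$, enlarge $q_k$ so that it contains $z_{k-1}$ but still not $z_k$. Then $\beta_k$ fails at $z_k$ for each $k$, so $\ax{Box}_n$ fails at $x$.
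\end{proof}

Since $\ax{Box}_1=\ax{Box}$, the case $n=1$ is the setting of \cite{WZ97,WZ98}. Any refutation of $\ax{Box}_n$ produces a chain of $n+1$ points, so the corollary also covers all logics of finite depth. The hierarchy is strict: the subframe $\{r,\infty,0,\dots,n-1\}$ of $G_1$ validates $\ax{Box}_{n+1}$ but not $\ax{Box}_n$.

\subsection{Transitive Subframe Logics}

The restriction of a descriptive frame to a clopen subset is again descriptive. We call $\Lambda$ a \emph{subframe logic} if its descriptive frames are closed under such restrictions. By Lem.~\ref{lem:greatest}, this holds whenever $\Lambda$ has a companion that contains $\ax{BHL}$ and is preserved under passing to admissible subframes. So the notion includes the subframe logics treated in \cite[\S~5]{GLP}, and it does not require canonicity.

A finite frame $F$ is \emph{realised} in a descriptive frame if there are pairwise disjoint non-empty clopen sets $U_s$, for $s\in F$, such that for $S\in\{\preceq,R\}$:
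\[
U_s\subseteq S^{-1}[U_{s'}]\ \text{ if }sSs',\qquad\qquad U_s\cap S^{-1}[U_{s'}]=\emptyset\ \text{ otherwise.}
\]
Then $F$ is a bounded morphic image of a clopen subframe. So a subframe logic is valid in all finite frames realised in its descriptive frames, and in their subframes.

\begin{lemma}\label{lem:extract}
If a subframe logic containing $\ax P$ is not tame, then for some $i$ it is valid in all finite subframes of $G_i$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:extract}.
\end{proof}

\begin{theorem}\label{thm:classification}
For a subframe logic $\Lambda$ containing $\ax P$, the following are equivalent:
\begin{enumerate}[label=\textup{\arabic*)}]
\item $\Lambda$ has the Blok-Esakia property;
\item $\Lambda$ is tame;
\item none of $G_1,\dots,G_7$ validates $\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item 2 implies item 1 by Thm.~\ref{thm:tame}, and item 1 implies item 3 by Thm.~\ref{thm:seven}. By Lem.~\ref{lem:extract}, it remains to show that a formula refuted in $G_i$ is refuted in a finite subframe. We use the selection principle. For $i\le5$, keep $\infty$, keep $r$ if present, and keep the highest point of each type that occurs in $\omega^*$. For $i=6,7$, every point other than $r$ generates a finite subframe. Choose a refuting point, and one point of each type among the $\preceq$-successors and among the $R$-successors of $r$. Keep $r$ and the subframes generated by the chosen points other than $r$.
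\end{proof}

The axiom $\ax{S_a}$ forces $R\subseteq{\preceq}$, and hence implies $\ax P$. So the theorem applies to all subframe logics of arrows with choice. For these, only $G_1$, $G_2$ and $G_6$ need to be checked.

\section{FMP without Canonicity}\label{sec:fmp}

The criterion of \cite[\S~5]{GLP} gives the finite model property for a logic containing $\ax P$ that has a canonical subframe companion. If the logic contains $\ax{S_a}$, the companion may have further subframe axioms, provided that they involve only $\Bm$. In this second case we can dispense with both restrictions.

\begin{theorem}\label{thm:fmp}
Every subframe logic containing $\ax{S_a}$ has the finite model property. In particular, it is decidable if it is finitely axiomatisable.
\end{theorem}
\begin{proof}
Let $\phi$ be refuted in a descriptive frame $X$ for the logic, so that $R\subseteq{\preceq}$. Identify each type with the clopen set of its points. Call a point \emph{good} if it is irreflexive, or maximal in some clopen set.

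If a type $U$ meets $R[u]$, then $U\cap R[u]$ contains a good point $v$ with $v\notin\Diamond U$ or $vRv$. Indeed, any $v\in U\setminus\Diamond U$ is irreflexive. Otherwise take $v_0\in U\cap R[u]\subseteq\Diamond U$, and $v\succeq v_0$ maximal in $\Diamond U$. Then $v$ sees some $v'\in U$, and $u$ sees $v'$ too. So $v'\in\Diamond U$, and $v'=v$ by maximality.

Select a maximal point of a type refuting $\phi$. For each selected point $u$, make the following further selections.
\begin{itemize}
\item For each type that meets $\up u$ and does not contain $u$, select a maximal point of that type above $u$.
\item For each type $U$ that meets $R[u]$, select $v$ as above, unless $u\in U$ and $uRu$.
\end{itemize}
Each step goes up in $\preceq$, so a change of type strictly enlarges the set of true subformulae. A step that keeps the type is never followed by another such step. Hence we select a finite subframe $F$ of good points. It refutes $\phi$ by the selection principle.

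It remains to realise $F$ in $X$. As both relations are closed, the points $s\in F$ have disjoint clopen neighbourhoods $U_s$ satisfying all the disjointness conditions of a realisation. For reflexive $s$ we may assume that $s$ is maximal in $U_s$. Now shrink these sets, from the top of $F$ downwards. First intersect $U_s$ with $\dn U_{s'}$ for all $s'\succ s$, and with $\Diamond U_{s'}$ for all $s'\neq s$ that $s$ sees. If $s$ is reflexive, replace the resulting set $U$ by
\[
U'=U\setminus\dn(U\setminus\Diamond U).
\]
This still contains $s$, by maximality. Each $u\in U'$ sees some $u'\in U$, and $u'\in U'$ because $u\preceq u'$. So $U'\subseteq\Diamond U'$, and the sets obtained realise $F$.
\end{proof}

\begin{example}
The theorem fails with $\ax P$ in place of $\ax{S_a}$. Let $X$ be the one-point compactification $\omega\cup\{\infty\}$ together with an isolated point $r$. Let $r\prec\infty$ be the only strict inequality. Let each number see the smaller numbers, and let $r$ and $\infty$ see all of $\omega\cup\{\infty\}$. This is a transitive descriptive frame. The bimodal logic of its clopen subframes is closed under relativisation, so it is a companion of a subframe logic $\Lambda$. This logic contains $\ax P$, and also
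\[
\Box(\Box p\to p)\to\Box p\qquad\text{and}\qquad p\vee(p\to(\Box q\to q)).
\]
The first formula holds because a point that sees a clopen set sees the least number in it. The second holds because $\infty$ is reflexive.

In a finite frame, the first formula excludes reflexive points: if $xRx$, let $p$ be the complement of $\dn x$. If $a\prec b$, then the second formula, with $p=\up b$ and $q=\up R[b]$, gives $bRc\preceq b$ for some $c$, so that $cRc$. Thus all finite frames for $\Lambda$ are discretely ordered and validate $p\vee\neg p$. But $X$ refutes this formula.
\end{example}

\section{Conclusions and Future Work}

We have shown that no modal companion of $\iA$ supports a Blok-Esakia theorem, even as an abstract isomorphism of lattices. We have also determined the transitive subframe logics above which the theorem holds. Our classification does not reach further than these, and we leave open:

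\begin{question}
Does every logic that contains $\ax P$ and has the Blok-Esakia property have to be tame, at least if it is finitely axiomatisable?
\end{question}

We have not treated cofinal subframe logics in Thms.~\ref{thm:classification} and~\ref{thm:fmp}. Nor have we excluded abstract isomorphisms above $\iA\oplus\ax P$ or $\iA\oplus\ax{S_a}$; for these, only an analogue of Lem.~\ref{lem:fix} is missing. Finally, the flat variant of Heyting-Lewis logic now has a relational semantics \cite{GL26}, and one may ask how its extensions relate to classical ones.

\begin{thebibliography}{GLP21}

\bibitem[ABC25]{ABC25} R.~N. Almeida, N.~Bezhanishvili and A.~M. Cleani. A dual proof of Blok's lemma. Abstract, LATD 2025.

\bibitem[BCa24]{BCa24} G.~Bezhanishvili and L.~Carai. Failure of the Blok--Esakia theorem in the monadic setting. arXiv:2405.09401, 2024.

\bibitem[BCl22]{BCl22} N.~Bezhanishvili and A.~M. Cleani. Blok-Esakia theorems via stable canonical rules. arXiv:2206.08863, 2022.

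\bibitem[Blo76]{Blo76} W.~J. Blok. \emph{Varieties of Interior Algebras}. PhD thesis, University of Amsterdam, 1976.

\bibitem[Blo78]{Blo78} W.~J. Blok. On the degree of incompleteness in modal logics and the covering relation in the lattice of modal logics. Report 78-07, University of Amsterdam, 1978.

\bibitem[CZ97]{CZ97} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem[Esa76]{Esa76} L.~Esakia. On modal companions of superintuitionistic logics. In \emph{VII Soviet Symposium on Logic}, Kiev, 1976.

\bibitem[Esa19]{Esa19} L.~Esakia. \emph{Heyting Algebras: Duality Theory}. Springer, 2019.

\bibitem[Fin85]{Fin85} K.~Fine. Logics containing K4. Part II. \emph{Journal of Symbolic Logic} 50 (1985), 619--651.

\bibitem[GL26]{GL26} J.~de Groot and T.~Litak. Relational semantics for flat Heyting-Lewis logic. arXiv:2603.28402, 2026.

\bibitem[GLP21]{GLP21} J.~de Groot, T.~Litak and D.~Pattinson. G\"odel-McKinsey-Tarski and Blok-Esakia for Heyting-Lewis implication. In \emph{Proc.\ LICS 2021}.

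\bibitem[GLP]{GLP} J.~de Groot, T.~Litak and D.~Pattinson. G\"odel-McKinsey-Tarski and (not quite) Blok-Esakia for Heyting-Lewis implication. Corrected arXiv version of \cite{GLP21}.

\bibitem[Lia23]{Lia23} C.~Liao. \emph{Stable Canonical Rules for Intuitionistic Modal Logics}. MSc thesis MoL-2023-07, University of Amsterdam, 2023.

\bibitem[LV18]{LV18} T.~Litak and A.~Visser. Lewis meets Brouwer: constructive strict implication. \emph{Indagationes Mathematicae} 29 (2018), 36--90.

\bibitem[Mak72]{Mak72} L.~L. Maksimova. Pretabular superintuitionistic logics. \emph{Algebra and Logic} 11 (1972), 308--314.

\bibitem[WZ97]{WZ97} F.~Wolter and M.~Zakharyaschev. The relation between intuitionistic and classical modal logics. \emph{Algebra and Logic} 36 (1997), 73--92.

\bibitem[WZ98]{WZ98} F.~Wolter and M.~Zakharyaschev. Intuitionistic modal logics as fragments of classical bimodal logics. In E.~Or{\l}owska, editor, \emph{Logic at Work}, Springer, 1998.

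\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:extract}}\label{app:extract}

Take a descriptive frame for the logic with points $xRy$ such that $y$ is in the closure of $\up y\setminus R[x]$. The relation $R$ is transitive. If $yRy$, we replace $x$ by $y$, which is possible since $R[y]\subseteq R[x]$. Then we pass to the closed generated subframe $\up x\cup\up R[x]$. In it $R[u]\subseteq R[x]$ for all $u$, so no point sees a hidden point. Call the points of $R[x]$ \emph{visible}. All sets and neighbourhoods chosen below are clopen.

We use three simple facts. The complement of any $\Diamond U$ is closed under both $\preceq$- and $R$-successors. A tower remains a tower if its base is replaced by a non-empty subset. It also remains a tower if a downset disjoint from its base is removed from all its members.

\medskip\noindent
\emph{Case 1: for every $n$ there is an $n$-tower whose base satisfies $W\cap\Diamond W=\emptyset\ne\Diamond W$.}
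Remove $\Diamond W$ from the tower. Then no point of the tower sees a point of the tower, or has a successor of either kind in $\Diamond W$. Choose a non-empty $D\subseteq\Diamond W$ that is contained in or disjoint from each of $\dn V_1,\dots,\dn V_n,\dn W$. If $D\setminus\Diamond D$ is non-empty, replace $D$ by it. Now $D\cap\Diamond D=\emptyset$ or $D\subseteq\Diamond D$.

The tower and $D$ realise a chain of $n+1$ points without $R$-successors, together with a point $r$. This point sees the bottom of the chain, possibly itself, and nothing else. It lies below exactly the top $m$ points of the chain, for some $m\geq0$. If $m\le n/2$, delete these $m$ points. Otherwise identify the $m$-th point with all lower points of the chain, which is a bounded morphism. Either way we get a subframe of one of $G_1,\dots,G_4$ that contains $r$ and $\infty$ and has more than $n/2$ points. One of the four frames occurs for infinitely many $n$, and the logic is valid in all its finite subframes.

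\medskip
From now on, assume that Case 1 fails for some $n_0$. By Lem.~\ref{lem:tower} there is an $n_0$-tower with base $N_0\ni y$. For $U\subseteq N_0$, the set $U\setminus\Diamond U$ has no visible point, since otherwise it would be a base as in Case 1. Hence the set $U^\circ:=U\cap\Diamond U$ satisfies
\begin{equation}\label{eq:circ}
U^\circ\text{ contains all visible points of }U,\qquad U^\circ\subseteq\Diamond U^\circ.
\end{equation}
In particular $y$ sees a point in each of its neighbourhoods. So $yRy$, and therefore $x=y$. The visible points are now those seen by $y$.

\medskip\noindent
\emph{Case 2: for every $n\geq1$ there is an $n$-tower with $V_1\subseteq\Diamond W$.}
As $\Diamond W$ is a downset, it contains the whole tower. So the tower realises the subframe $\{\infty,0,\dots,n-1\}$ of $G_5$, and we are done.

\medskip
From now on, assume also that Case 2 fails for some $n_1\geq1$. Then every neighbourhood $N\subseteq N_0$ of $y$ contains a visible point that does not see $y$. For otherwise all points of $N^\circ$ would see $y$, by transitivity. An $n_1$-tower inside $N^\circ$ with $y$ in its base would then be as in Case 2.

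Call a set \emph{remote} if it is disjoint from $\Diamond N$ for some neighbourhood $N$ of $y$. Its points then have no $\preceq$- or $R$-successors in the neighbourhood $N\cap\Diamond N$ of $y$. Remote sets are closed under subsets and finite unions. A point that does not see $y$ has a remote neighbourhood, because its set of $R$-successors is closed. With \eqref{eq:circ} we obtain:
\begin{equation}\label{eq:remote}
\text{every neighbourhood of $y$ contains a remote $W$ with }W\subseteq\Diamond W\text{ and }y\in\Diamond W.
\end{equation}

\medskip\noindent
\emph{Case 3: every neighbourhood of $y$ contains a point above $y$ that does not see $y$.}
Then every neighbourhood $N$ of $y$ contains a remote set $V$ of hidden points with $y\in\dn V$. To see this, take a $1$-tower in $N$ with $y$ in its base, and a point $z\succeq y$ of the base that does not see $y$. Some $z'\succeq z$ lies in $V_1$, and it does not see $y$ either. Let $V\subseteq V_1$ be a remote neighbourhood of $z'$.

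We choose remote sets $S_0,S_1,\dots$ with $y\in\dn S_k$, such that $S_k$ consists of hidden points for odd $k$, while $S_k\subseteq\Diamond S_k$ and $y\in\Diamond S_k$ for even $k$. At stage $k$, take a neighbourhood $N$ of $y$ that lies in $\dn S_j$ for all $j<k$, lies in $\Diamond S_j$ for all even $j<k$, and contains no successor of either kind of a point of an earlier set. For odd $k$, let $S_k$ be a set $V\subseteq N$ as above. For even $k$, take $W\subseteq N$ from \eqref{eq:remote}, then take $V\subseteq N\cap\Diamond W$ as above, and let $S_k=W\cup V$.

The sets $S_0,\dots,S_k$ realise the subframe $\{0,\dots,k\}$ of $G_6$. Every finite subframe of $G_6$ embeds into one of these, with a large odd number in the role of $r$.

\medskip\noindent
\emph{Case 4: there is a neighbourhood $N_1\subseteq N_0$ of $y$ such that all points of $N_1\cap\up y$ see $y$.}
Then $y\notin\dn S$ for every remote $S\subseteq N_1$. We claim that, for every $n$, every neighbourhood $N\subseteq N_1$ of $y$ contains an $n$-tower of remote sets with
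\begin{equation}\label{eq:block}
W\subseteq\Diamond W,\qquad y\in\Diamond W,\qquad V_k\cap\Diamond W=\emptyset\ \text{ for all }k.
\end{equation}

Start with an $(n+n_1)$-tower in $N$ with $y$ in its base. By \eqref{eq:remote}, shrink the base to a remote set $W_0$ containing a visible point. Removing a set $\Diamond N'$ that witnesses this remoteness makes all members of the tower remote. Define
\[
V'_{n+1}=V_{n+1}\cap\Diamond W_0,\qquad V'_{k+1}=V_{k+1}\cap\dn V'_k\quad(n<k<n+n_1),\qquad W'=W_0\cap\dn V'_{n+n_1}.
\]
Suppose $W'$ contained all visible points of $W_0$. Then $\Diamond W'=\Diamond W_0$, and $V'_{n+1},\dots,V'_{n+n_1},W'$ would be an $n_1$-tower as in Case 2. So $W_0\setminus W'$ contains a visible point. By \eqref{eq:circ}, the set $W=(W_0\setminus W')^\circ$ satisfies the first two conditions of \eqref{eq:block}.

From any point of $W$ there is an ascending chain through $V_{n+n_1},\dots,V_{n+1}$. Its last point is outside $\Diamond W_0$, since the first is not in $W'$. Continuing the chain through $V_n,\dots,V_1$, we stay outside $\Diamond W_0$. Hence $V_1\setminus\Diamond W_0,\dots,V_n\setminus\Diamond W_0,W$ is a tower satisfying \eqref{eq:block}. This proves the claim.

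Now choose such towers successively, for $n=0,2,4,\dots$. Take each one inside a neighbourhood of $y$ that lies in $\Diamond W$ for all earlier bases $W$, is disjoint from the downsets of all earlier towers, and contains no successor of either kind of their points. The first $j+1$ towers realise the subframe $K_0\cup\dots\cup K_j$ of $G_7$. Every finite subframe of $G_7$ embeds into one of these, with the top of a later chain in the role of $r$. As Cases 3 and 4 are complementary, the proof is complete. \qed

\end{document}
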